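\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler structures on real rational symplectic 4-manifolds]
{K\"ahler structures on real rational symplectic 4-manifolds: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kharlamov and Shevchishin, a rational symplectic 4-manifold with an anti-symplectic involution deforms equivariantly to a K\"ahler one, and is already K\"ahler when it is equivariantly minimal. We give a complete proof that needs no cone theorem, no inflation in families, and no flops.
\end{abstract}

\maketitle

\section{Introduction}
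The subject of this note is the comparison of anti-symplectic involutions on rational symplectic 4-manifolds with complex conjugations on rational algebraic surfaces. The comparison carries the deformation classification of real rational surfaces \cite{DK} over to symplectic geometry, which is the natural setting of Welschinger invariants \cite{W}.

A symplectic 4-manifold is {\it rational} if symplectic blow-ups and blow-downs lead to it from $\C P^2$ or $\C P^1\times\C P^1$ with a standard form. A {\it real symplectic manifold} is a triple $(X,\omega,c)$ in which $c$ is a smooth involution with $c^*\omega=-\omega$. The triple is {\it K\"ahler} if $\omega$ is a K\"ahler form for some complex structure that makes $c$ anti-holomorphic. It is {\it $c$-minimal} if it has no equivariant blow-down. {\it Equivariant deformation equivalence} is generated by isomorphisms of triples and by smooth variations of $\omega$ through $c$-anti-invariant symplectic forms.

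\begin{theorem}[Kharlamov--Shevchishin \cite{KS}]\label{main}
A $c$-minimal real rational symplectic 4-manifold is K\"ahler. An arbitrary real rational symplectic 4-manifold is equivariantly deformation equivalent to a K\"ahler one.
\end{theorem}

The only proof known to us is the one outlined in \cite{KS}; for related results on small del Pezzo surfaces see \cite{KM,BKM}. That proof rests on a real Mori theorem, on the existence of real embedded curves, on real inflation, and on a Nakai--Moishezon theorem for families. It crosses walls of $(-2)$-curves by inserting Atiyah flops. In degrees $1$ and $2$ it performs a surgery on the real locus and then has to show that the inverse surgery is K\"ahler.

We keep three ideas from \cite{KS}: to reduce to minimal models, to treat rulings by adding a form from the base and then inflating, and to cut along a component of the real locus to get a ruling with a bisection. We use none of its lemmas. The simplifications are as follows.
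\begin{itemize}
\item One inequality, $([\omega]+K)^2\ge0$, replaces the Mori theorem. Reduced bases were used for the analogous purpose, for finite symplectic group actions, by Chen, Li and Wu \cite{CLW}.
\item We inflate for one almost complex structure at a time, along curves that need not be real. Averaging and convexity do the rest.
\item The same inequality selects a ruling for which $(-2)$-curves do not obstruct inflation, so no flop is needed. There is one monotone exception, and the surgery argument covers it.
\item We cut both the given manifold and a known del Pezzo surface, and compare the results. No complex structure has to be carried back through the surgery.
\end{itemize}
Like \cite{KS}, we rely on the non-equivariant theory of Gromov, McDuff, Taubes and Li--Liu. What we need from it is stated at the start of Section 2.

\section{Tools}
The word {\it real} means equivariant for maps, invariant for subsets, and anti-invariant for 2-forms and almost complex structures. We use the real versions of the theorems of Darboux, Weinstein and Moser, and of the tubular neighborhood theorem; their usual proofs work with an invariant metric. We put $X^c=\operatorname{Fix}c$.

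We identify $H_2(X)$ with $H^2(X)$, denote the canonical class by $K$, and put $\bar A=-c_*A$. A class is {\it real} if $\bar A=A$; examples are $K$ and $[\omega]$. Let $\rho$ be the dimension of the space of real classes. Put
$$p_a(A)=1+\tfrac12(A^2+K\cdot A),\qquad d(A)=\tfrac12(A^2-K\cdot A)=A^2+1-p_a(A).$$
An {\it exceptional sphere} is an embedded symplectic sphere of square $-1$, and its class is called {\it exceptional}. Almost complex structures $J$ are always tame. A {\it curve} is a reduced irreducible closed $J$-holomorphic curve. A {\it cycle} is a finite sum of curves, possibly with repetitions.

We use the following standard facts. In (T1)--(T4), $X$ is rational.

\smallskip
(T1) \cite{M1,MS} Distinct curves intersect positively at each common point. The genus of a curve $C$ is at most $p_a(C)$, with equality exactly when $C$ is embedded. The set of exceptional classes is deformation invariant, and for every $J$ each of them is represented by a cycle of rational curves. Two classes of non-negative square and positive area have positive product, unless they are proportional and of square zero (the {\it light cone lemma}).

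(T2) \cite{T,LL}, see also \cite[\S2]{Z}. If $A$ is integral, $d(A)\ge0$, and $K-A$ is not the class of a (possibly empty) cycle, then a cycle of class $A$ passes through any $d(A)$ points.

(T3) \cite[Ch.~3]{MS}, \cite[\S1]{W}. For a curve $C$ of genus $g$ put $\iota(C)=g-1-K\cdot C$. By (T1), $\iota(C)\le d(C)$, with equality exactly when $C$ is embedded. For a generic real $J$, non-real curves form manifolds of dimension $2\iota$, and real curves form manifolds of dimension $\iota$. For a generic path of real structures, the dimensions are greater by one. If $J$ is prescribed on a closed real set $U$, this holds for the curves not contained in $U$. (Every curve has an injective point off $X^c$, and off the conjugate curve if that is different. One perturbs $J$ near this point and extends by symmetry.)

(T4) \cite{M1,KK} Either $X$ is a standard $\C P^1\times\C P^1$, or it is a blow-up of $\C P^2$ in $n\ge0$ balls. In the latter case $K=-3\ell+\sum E_i$, where $\ell$ is the line class and the $E_i$ are exceptional. For $n\ge3$ the presentation can be chosen {\it reduced}:
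$$[\omega]=\lambda\ell-\sum\delta_iE_i,\qquad \delta_1\ge\dots\ge\delta_n>0,\qquad \lambda\ge\delta_1+\delta_2+\delta_3.$$

(T5) \cite{Liu,OO} A closed symplectic 4-manifold with $b_1=0$ and $K\cdot[\omega]<0$ is rational.
\smallskip

A curve with $\iota\ge0$ and negative square has square $-1$ and $p_a=0$, so it is an exceptional sphere. For generic real $J$ all rational curves have $-K\cdot C\ge1$. Hence each exceptional class $E$ is represented by a unique embedded $J$-sphere. If $E\cdot\bar E\le0$, this sphere is real or disjoint from its conjugate, and it can be blown down equivariantly \cite{R}. Therefore
\begin{equation}\label{min}
E\cdot\bar E\ge1\quad\text{for all exceptional classes $E$, if $X$ is $c$-minimal.}
\end{equation}

The next lemma is due to McDuff \cite{M2}, with a correction by Chakravarthy, Payette and Pinsonnault \cite{CPP}. We use a logarithmic cut-off as in \cite{CPP}. Taking a complex normal bundle instead of the symplectic one makes their preparation step unnecessary.

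\begin{lemma}[Inflation for a single $J$]\label{infl}
Let $\omega$ tame $J$, and let $Z$ be an embedded curve with $Z^2\ge0$. Then for each $s\ge0$ some symplectic form of class $[\omega]+s[Z]$ tames $J$.
\end{lemma}

\begin{proof}
Take a $J$-invariant normal bundle $q:N\to Z$, and a tubular neighborhood whose differential along $Z$ is the identity. Choose a Hermitian connection on $N$ whose angular form $\alpha$, of period $1$, satisfies $d\alpha=-q^*\kappa$ with $\kappa\ge0$. Let $r$ be the radius in $N$. Up to $O(r)$, $J$ is the direct sum of the complex structures on the horizontal and vertical planes.

Since $\int_0dr/r$ diverges, for each $\epsilon>0$ there is a smooth function $h(r)$ with $h=-1$ near $0$, $h=0$ for $r\ge\epsilon$, and $0\le rh'\le\epsilon$. The form $\tau=d(h\alpha)=h'dr\wedge\alpha+|h|\,q^*\kappa$ is a Thom form of $Z$. For a vector $v$ with vertical part $w$,
$$\tau(v,Jv)\ge\frac{h'}{2\pi r}\bigl(|w|^2-C_1r|w||v|\bigr)-C_1r|h||v|^2\ge-C_2\epsilon|v|^2,$$
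with $C_1,C_2$ independent of $\epsilon$. So $\omega+s\tau$ tames $J$ for small $\epsilon$.
\end{proof}

\begin{lemma}[Averaging and convexity, {\it cf.} \cite{CPP,LN}]\label{conv}
Let $J_t$, $0\le t\le1$, be a path of real structures, each tamed by some symplectic form in a fixed real class. If real symplectic forms $\omega_0,\omega_1$ of this class tame $J_0,J_1$ respectively, then $(X,\omega_0,c)\cong(X,\omega_1,c)$.
\end{lemma}

\begin{proof}
If $\Omega$ tames $J_t$, so does the real form $\frac12(\Omega-c^*\Omega)$. Taming is an open condition. So there is a finite sequence of cohomologous real forms from $\omega_0$ to $\omega_1$ in which neighbors tame a common $J_t$. Join neighbors by segments and apply Moser's theorem.
\end{proof}

By a {\it ruling} we mean a real $J$ together with a smooth real map $pr:X\to B\cong S^2$ of the following kind. Away from finitely many {\it singular} fibers, it is a fibration by $J$-spheres. Near each singular fiber, it is holomorphically isomorphic to
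\begin{equation}\label{S}
\{x^2+y^2=uz^2\}\subset\C P^2\times\Delta,\qquad pr=u,
\end{equation}
where $\Delta$ is a small disc. If that fiber is real, $c$ must be the coordinatewise conjugation. We orient $B$ by $J$ and write $F$ for the fiber class.

A {\it marking} of a ruling is a real embedded $J$-sphere $\Sigma\subset X\setminus X^c$ with $\Sigma\cdot F=2$ that is given by $z=0$ in each model \eqref{S}. We also require $\Sigma$ to be transverse to all fibers but two conjugate ones, near which there is a holomorphic model
\begin{equation}\label{T}
\Sigma=\{x^2=u\}\subset\C P^1\times\Delta,\qquad pr=u.
\end{equation}

A ruling with $k$ singular fibers has $b_2=k+2$ and $K^2=8-k$. The real singular values cut the circle $B^c$ into arcs. By \eqref{S}, the fibers over these arcs have alternately no fixed points and a circle of fixed points. So the number of real singular fibers is even and equal to $\chi(X^c)$.

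Suppose that $k=2m>0$ and that all singular fibers $E_i+\bar E_i$ are real. The classes $E_i-\bar E_i$ are independent, so $\rho=2$. Moreover $K\cdot E_i=-1$, and $F$ is primitive because $K\cdot F=-2$ and $p_a(F/2)\notin\Z$. Hence in this case
\begin{equation}\label{lattice}
\text{the real integral classes form the even lattice }\Z K+\Z F.
\end{equation}

\begin{lemma}[Existence of rulings, {\it cf.} \cite{M1}]\label{exist}
Let $X$ be rational. Optionally, let $\Sigma\subset X\setminus X^c$ be a real sphere of negative square, holomorphic for a prescribed real tame integrable structure on a closed tubular neighborhood $U$. Let $J$ be a generic real structure extending the prescribed one. Let $F$ be an integral class of positive area with $F^2=0$ and $K\cdot F=-2$, which is positive on $\Sigma$ and non-negative on exceptional $J$-spheres.
\begin{enumerate}
\item The cycles of class $F$ partition $X$. Finitely many of them are pairs of exceptional spheres meeting once. The others are embedded spheres and form a smooth fibration.
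\item Let $F$ be real. If $X$ is $c$-minimal and there is no $\Sigma$, then $F$ is the fiber class of a ruling. If $[\Sigma]=-K-F$, then $F$ is the fiber class of a ruling marked by $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A curve inside $U$ is homologous to a positive multiple of $\Sigma$, so it equals $\Sigma$. By (T3), all other curves of negative square are exceptional spheres. With the light cone lemma this gives:

\smallskip
$(*)$ $F\cdot C\ge0$ for every curve $C$; if $F\cdot C=0$ and $C^2<0$, then $C$ is exceptional.
\smallskip

Since $F\cdot(K-F)<0$ and $d(F)=1$, (T2) gives a cycle of class $F$ through each point. All its components are orthogonal to $F$. If one of them has non-negative square, its class is $\lambda F$ with $\lambda>0$ and $p_a=1-\lambda$. Then $\lambda=1$ and the cycle is an embedded sphere. Otherwise all components are exceptional. Then $K\cdot F=-2$ and $F^2=0$ show that there are two, meeting once.

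Each component determines its cycle, so distinct cycles are disjoint. Disjoint exceptional spheres are independent in homology, so only finitely many cycles are reducible. The others form a smooth fibration by automatic regularity \cite{HLS}.

(2) Call these cycles fibers. No component $E$ of a singular fiber is real. In the first case this follows from \eqref{min}. In the second, $E\cdot\Sigma=1$ and $\Sigma$ has no fixed point. Further, no node lies on $\Sigma$. A real node lies in $X^c$. For a non-real fiber, the incidence is a condition of codimension two on a rigid pair of curves distinct from their conjugates, so it fails for generic $J$.

Let $\Phi$ be a singular or non-real fiber. We make $J$ integrable near $\Phi\cup c\Phi$, keeping $\Phi$ and $\Sigma$ holomorphic. Note that $C^0$-close structures can be patched by a cut-off function without losing tameness, reality, or a common curve.

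At the node, if there is one, choose complex coordinates $x,y$ that define the two branches and have $J$-linear differentials at that point. For a real node take $y=\overline{x\circ c}$. Patch in the structure of this chart. At the points of $\Phi\cap\Sigma$, choose holomorphic charts in which $\Phi$ is an axis. For each component of $\Phi$, extend these charts to a tubular neighborhood whose differential is $J$-linear along the component. Give the normal bundle a $\bar\partial$-operator that is standard in the charts; over a curve it is automatically integrable. Make conjugate choices on conjugate components. This defines a real integrable structure near $\Phi\cup c\Phi$. It equals $J$ along these fibers and near their intersection with $\Sigma$. Patch it in on a thin neighborhood.

Property $(*)$ survives, and with it (1). Indeed, by Gromov compactness only fibers inside a regular neighborhood of $\Phi\cup c\Phi$ are affected. An unaffected smooth fiber shows that $F\cdot C\ge0$. A new curve with $F\cdot C=0$ misses $\Phi$, $c\Phi$ and all unaffected fibers. So it lies in the regular neighborhood and misses its core, whence $C^2=0$.

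Apply this to all singular fibers. A neighborhood of each is now holomorphically fibered: contract one component and use \cite[V.4.3]{BHPV}. The relative anticanonical system embeds this neighborhood as a family of plane conics, with real coefficients if the fiber is real. Choose $z=0$ to miss the node. Since $\Sigma$ has degree one on each component, we may take $\Sigma=\{z=0\}$. Completing squares gives $x^2+y^2=\varphi(u)z^2$; in the real case the two signs agree because the components are conjugate. Smoothness of $X$ makes $\varphi$ a coordinate, and we obtain \eqref{S}. The space $B$ of fibers is thus a closed oriented surface. It is a sphere since $b_1(X)=0$.

In the marked case, $pr|_\Sigma$ has degree $2$, finite fibers, and positive local degrees. So it is topologically a branched covering, and exactly two fibers are tangent to $\Sigma$. Neither is real, since its point of tangency would be fixed. Make $J$ integrable near them too. Their neighborhoods are then products, in which $\Sigma$ is a smooth curve $x^2+a(u)x+b(u)=0$. Completing the square gives \eqref{T}.
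\end{proof}

An {\it equivalence} of rulings is a real diffeomorphism that covers an orientation-preserving diffeomorphism of the bases, is holomorphic on each fiber and near the singular fibers, and respects the markings, if any.

\begin{lemma}[Uniqueness of rulings]\label{unique}
Two rulings, both marked or both unmarked, are equivalent if they have the same number of singular fibers and the same positive number of real ones.
\end{lemma}

\begin{proof}
Identify the bases, equivariantly and preserving orientation, so that the coordinates $u$ of the models \eqref{S} and \eqref{T} match. In the marked case, lift this identification to the double covers $\Sigma$. The lift is real, because only one of the two lifts of the reflection of $B$ has no fixed point. Over the discs $\Delta$ let $f$ be the identity of the models, composed with $x\mapsto-x$ where this is needed to match the lift.

Let $B_+$ be one half of $B$. We must extend $f$ over $B_+$ as a family of isomorphisms of fibers that is real over $B^c$ and agrees with the lift. Outside the discs, the isomorphisms of fibers form a torsor under $G=PGL_2(\C)$, or under $G=\C^*$ in the marked case. Over an arc of $B^c$, the real ones form a torsor under a subgroup $G^c$. In the marked case $G^c=S^1$. In the unmarked case $G^c=SO(3)$ if the fibers have no fixed points, and $G^c=PGL_2(\R)$ otherwise.

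Only the last group is disconnected. Each real singular value is an end of exactly one arc of that kind, and composing with $x\mapsto-x$ at this end switches the component. So we can extend $f$ over $B^c$. We then extend it over disjoint paths joining $B^c$ to the discs inside $B_+$.

What remains of $B_+$ is a disc, and the obstruction to extending over it lies in $\pi_1(G)$. Over an arc whose fibers have no fixed points, $\pi_1(G^c)\to\pi_1(G)$ is onto. Changing $f$ there by a loop therefore kills the obstruction. Choose the extension symmetric on a collar of $B^c$, and define $f$ over the other half by symmetry.
\end{proof}

\begin{lemma}[Thurston's trick, {\it cf.} \cite{KS}]\label{thurston}
Let $f:X\to Y$ be an equivalence of rulings. Then $\omega$ and $f^*\omega_Y$ are joined by a path of real symplectic forms whose classes have the form $(1-t)[\omega]+tf^*[\omega_Y]+sF$, with $0\le t\le1$ and $s\ge0$. If $f$ takes an embedded curve $\Sigma$ with $\Sigma\cdot F>0$ to a curve, all these forms are positive on $\Sigma$.
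\end{lemma}

\begin{proof}
Let $\sigma$ be the pull-back of a real area form on $B$, and put $\eta_t=(1-t)\omega+tf^*\omega_Y$. Then $(\eta_t+s\sigma)^2=\eta_t^2+2s\,\eta_t\wedge\sigma$. The form $\eta_t\wedge\sigma$ is positive away from the nodes. Near the nodes $\eta_t$ tames $J$, so $\eta_t^2>0$ there. Thus $\eta_t+s\sigma$ is symplectic for all $t$ when $s$ is large, and for all $s\ge0$ when $t=0,1$. On $\Sigma$ we have $\eta_t>0$ and $\sigma\ge0$.
\end{proof}

\section{Proof}
The first step is to sort the $c$-minimal manifolds by homological data.

\begin{theorem}\label{cases}
Let $(X,\omega,c)$ be rational and $c$-minimal. After rescaling $\omega$, one of the following holds.
\begin{enumerate}
\item $X=\C P^2$ and $[\omega]=-K$.
\item $X=\C P^1\times\C P^1$.
\item $X$ has a ruling with $2m\ge4$ singular fibers, all real, and $[\omega]=-K+\beta F$ with $\beta\ge0$. If $m=3$, then $\beta>0$.
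\item $[\omega]=-K$, $K^2=2$, and $\rho\in\{1,2\}$.
\item $[\omega]=-K$, $K^2=1$, and $\rho=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply (T4). For $n=1$ or $2$ there are one or three exceptional classes. One of them is then real, contrary to \eqref{min}. So let $n\ge3$, take a reduced presentation, and rescale so that $\delta_n=1$. The real class $D=[\omega]+K=a\ell-\sum a_iE_i$ satisfies
$$a_1\ge\dots\ge a_n=0,\qquad a\ge a_1+a_2+a_3.$$
We claim that $D^2\ge0$. If $K\cdot D=\sum a_i-3a\le0$, then
$$\sum a_i^2\le a_1(a_1-a_3)+a_2(a_2-a_3)+a_3\sum a_i\le a(a_1+a_2+a_3)\le a^2.$$
If $K\cdot D>0$, then $n>9$, so $K^2<0$ and $D^2=[\omega]^2+2K\cdot D-K^2>0$.

Now $D\cdot(E_n+\bar E_n)=0$, and $(E_n+\bar E_n)^2\ge0$ by \eqref{min}. If $D\ne0$, then $a>0$, and the light cone lemma shows that $D$ is a positive multiple of $E_n+\bar E_n$ and that $E_n\cdot\bar E_n=1$. This leaves two possibilities.

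{\it First: $D=\beta F$ with $\beta\ge0$, where $F=E+\bar E$ for an exceptional class with $E\cdot\bar E=1$.} For generic $J$ both $E$ and $\bar E$ are curves orthogonal to $F$, so $F$ is non-negative on all curves. Lemma \ref{exist} gives a ruling. By \eqref{min} all its singular fibers are real; let their number be $2m$.

Suppose that $m=1$. Exceptional classes span $H_2(X)$, so one of them, $E'$, has $x=E'\cdot F\ne0$. Then $E'+\bar E'=-xK+(1-3x)F$ has square $x(4-6x)<0$, contrary to \eqref{min}. So $m\ge2$. We are in case (3), or in case (4) if $m=3$ and $\beta=0$.

{\it Second: $D=0$, and $E\cdot\bar E\ge2$ for all exceptional $E$.} The Hodge index inequality $K^2(E+\bar E)^2\le4$ leaves $(K^2,E\cdot\bar E)=(2,2)$, $(1,3)$ or $(1,2)$. In the last case the real class $A=E+\bar E+K$ has $A^2=K\cdot A=-1$, and $K-A$ has negative area. By (T2), $A$ is represented by a cycle. Its area is $1$, so it is a single exceptional sphere, contrary to \eqref{min}. In the other two cases the Hodge inequality is an equality. So every $E+\bar E$ is proportional to $K$, and $\rho=1$.
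\end{proof}

We take up the ruled case first.

\begin{prop}\label{ruled}
In case {\rm(3)}, $(X,\omega,c)$ is K\"ahler.
\end{prop}

\begin{proof}
{\it Step 1: an algebraic model.} Put $(e_1,e_2,e_3)=(m,m,0)$ for even $m$, and $(m-1,m-1,2)$ for odd $m$. Choose $m$ disjoint closed arcs in $\R P^1$, and for each a real quadratic form that is negative exactly in its interior. Distribute these forms into three products $p_i$ of degrees $e_i$. For odd $m$, move a root of $p_3$ if necessary, so that $p_1/p_2$ takes different values at the two roots of $p_3$. In the bundle of lines of $\bigoplus\cO(-e_i/2)$ over $\C P^1$, consider
$$Y=\{p_1x_1^2+p_2x_2^2+p_3x_3^2=0\}.$$
This is a smooth real conic bundle with $2m$ singular fibers, each a pair of conjugate lines.

The kernel $V$ of $(p_1,p_2,p_3):\bigoplus\cO(-e_i)\to\cO$ has rank $2$ and degree $-2m$. By our choices there is no non-trivial relation $\sum r_ip_i=0$ of degree $m-1$, so $V\cong\cO(-m)^{\oplus2}$. Squaring the $x_i$ gives a finite real map $Y\to P(V)\cong\C P^1\times\C P^1$. The two ruling classes pull back to real classes $F$ and $H$ of square zero, and all their positive combinations are K\"ahler classes. Since $\rho(Y)=2$, these combinations include every real class of positive square that is positive on $F$. In particular, $-K_Y+\beta F$ contains a K\"ahler form $\omega_Y$, which we make real by averaging.

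Lemmas \ref{unique} and \ref{thurston} give an equivalence $f:X\to Y$ and a path $\omega_t$ of real symplectic forms from $\omega$ to $f^*\omega_Y$. Hence $f^*K_Y=K$, and $[\omega_t]=-K+\beta_tF$ with $\beta_t\ge\beta=\beta_0=\beta_1$. Choose a generic path of real structures $J_t$ tamed by $\omega_t$. By Lemma \ref{conv}, it suffices to tame each $J_t$ by some form of class $[\omega]$.

{\it Step 2: positivity.} Let $I$ be the open half-line given by $K^2+4b>0$ if $m\ne3$, and by $b>0$ if $m=3$. It contains $\beta$. We claim that for $b\in I$ the class $-K+bF$ is positive on every $J_t$-curve $C$.

Put $R=[C]$ if $C$ is real, and $R=[C]+\overline{[C]}$ otherwise. If $R^2\ge0$, the light cone lemma proves the claim. This covers all non-real curves: they have $2\iota+1\ge0$, so either $C^2\ge0$, or $C$ is exceptional and \eqref{min} applies.

Now let $C$ be real with $R^2<0$. Then $R^2+1-p_a(R)\ge\iota\ge-1$, and $R^2$ is even by \eqref{lattice}. So $R^2=-2$ and $K\cdot R=0$. Writing $R=-xK+yF$ with integers $x,y$, we get $xK^2+2y=0$ and $xy=-1$. Hence $K^2=2$, that is, $m=3$. Then $b$ and $\beta_t$ are both positive, and $(-K+bF)\cdot R=(b/\beta_t)\,\omega_t(R)>0$.

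{\it Step 3: embedded curves.} We use Taubes's dimension count. Take a rational $b<\beta$ in $I$ and put $A=M(-K+bF)$. Choose $M$ large, so that $A$ is integral, $d(A)>0$, and $Mb/(M+1)\in I$. By Step 2, $A-K$ has positive square and is positive on all curves. In particular, $K-A$ is not the class of a cycle.

Fix $d(A)$ generic points. If a $J_t$-curve contains $k\ge1$ of them, then (T3) and Sard's theorem give $2k\le2\iota+1$, or $2k\le\iota+1$ for a real curve. In both cases $k\le\iota$.

Fix $t$. By (T2), a cycle of class $A$ passes through all the points. Let $C_j$ be its distinct components that contain at least one of them, and put $P=\sum[C_j]$. Since $d(C_j)\ge1$, we have $C_j^2\ge0$, so $P$ is non-negative on all curves. As $A-P$ is the class of a cycle,
$$d(A)\le\sum\iota(C_j)\le\sum d(C_j)\le d(P)=d(A)-\tfrac12(A-P)\cdot(A-K+P)\le d(A).$$
So equality holds throughout. Hence $A=P$, and each $C_j$ is embedded.

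Apply Lemma \ref{infl} to the $C_j$ in turn. It shows that $J_t$ is tamed in the class $[\omega_t]+sA$ for every $s\ge0$. Since $b<\beta\le\beta_t$, one of these classes is a positive multiple of $[\omega]$.
\end{proof}

The quadric is handled by Gromov's argument \cite{G}, used in the real setting also in \cite{KM}.

\begin{prop}\label{quadric}
In case {\rm(2)}, $(X,\omega,c)$ is K\"ahler.
\end{prop}

\begin{proof}
There are no exceptional classes. So for generic real $J$, Lemma \ref{exist}(1) gives fibrations $pr_i:X\to B_i$ in both factor classes $F_1,F_2$. By positivity of intersections, $(pr_1,pr_2):X\to B_1\times B_2$ is a diffeomorphism. The $F_i$ are the only classes with $F^2=0$ and $K\cdot F=-2$. Hence $c$ preserves or exchanges the fibrations, and it induces an orientation-reversing involution of $B_1\sqcup B_2$.

Give this surface a real complex structure and a real area form, with areas chosen so that the product form on $X$ has class $[\omega]$. The product form is real and K\"ahler for the product complex structure. It also tames $J$. Apply Lemma \ref{conv} to the constant path.
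\end{proof}

In the three remaining cases $[\omega]=-K$, and no inflation is needed. It is classical that there are real del Pezzo surfaces of degree $2$ with real loci $4S^2$ and $3S^2$, and of degree $1$ with real locus $4S^2\sqcup\R P^2$; see \cite[\S17.3]{DIK}. The Lefschetz formula
\begin{equation}\label{lef}
\chi(X^c)=2+b_2(X)-2\rho
\end{equation}
shows that they have $\rho=1,2,1$ respectively. Together with $\C P^2$, they provide in each of the cases (1), (4), (5) a real K\"ahler surface $Y$ with $[\omega_Y]=-K_Y$ and with the same $K^2$ and $\rho$ as $X$.

\begin{prop}\label{monotone}
In cases {\rm(1)}, {\rm(4)} and {\rm(5)}, $(X,\omega,c)$ is isomorphic to $Y$.
\end{prop}

\begin{proof}
{\it Step 1: the cut.} The constructions of Steps 1 and 2 use only $K^2$, $\rho$ and the equality $[\omega]=-K$. We carry them out for $X$ and $Y$ alike.

The Smith inequality bounds the total $\Z_2$-Betti number of $X^c$ by $2+b_2(X)$. Subtracting \eqref{lef} gives $b_1(X^c;\Z_2)\le\rho$. In cases (1) and (5), $\rho=1$ and $\chi(X^c)$ is odd, so $X^c$ has a component $L=\R P^2$. In case (4), $\chi(X^c)\ge6$, so there are at least three components, and one of them is $L=S^2$.

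Identify a neighborhood of $L$ with a neighborhood of the zero section in $T^*L$, where $c$ acts on covectors by $\xi\mapsto-\xi$. Give $L$ the round metric and fix a small $\epsilon>0$. Remove $\{|\xi|<\epsilon\}$ and collapse the orbits of the geodesic flow on the boundary. This symplectic cut \cite{Le} is a real symplectic manifold $(\hat X,\hat\omega)$. It contains the sphere $\Sigma$ of oriented closed geodesics, on which $c$ acts freely. We have $\Sigma^2=-\nu$, where $\nu=2$ for $L=S^2$ and $\nu=4$ for $L=\R P^2$.

The manifolds $\hat X$ and $\hat Y$ share a neighborhood $U$ of $\Sigma$. After shrinking $U$, we fix on it a real tame integrable structure, given by a real $\bar\partial$-operator on the normal bundle $N$.

The cut keeps $b_1=0$ and $b_2^+=1$, and it raises $b_2^-$ by one exactly when $\nu=4$. So $\hat K^2=8,2,0$ in cases (1), (4), (5) respectively. Off $\Sigma$ the classes $[\hat\omega]$ and $-\hat K$ agree. Since $\hat K\cdot\Sigma=\nu-2$, we get
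$$[\hat\omega]=-\hat K-\mu\Sigma,\qquad\mu=1-\frac2\nu+\frac{\hat\omega(\Sigma)}\nu.$$
Thus $1-2/\nu<\mu<1$ for small $\epsilon$. It follows that $\hat K\cdot[\hat\omega]<0$, and $\hat X$ is rational by (T5).

{\it Step 2: rulings.} In cases (4) and (5), put $F=-\hat K-\Sigma$. Then $F^2=0$, $\hat K\cdot F=-2$, $F\cdot\Sigma=2$, and $\hat\omega(F)=2-2\mu>0$. For an exceptional class $E$ we have $F\cdot E=1-\Sigma\cdot E$, and we check that this is non-negative. In case (5), $\mu>\frac12$ and $1-\mu\,\Sigma\cdot E=\hat\omega(E)>0$. In case (4), the classes $2E+\hat K$ and $\Sigma$ lie in the negative definite space $\hat K^\perp$ and have squares $-6$ and $-2$, so $(2E\cdot\Sigma)^2\le12$.

By Lemma \ref{exist}, $\hat X$ has a ruling marked by $\Sigma$. It has $8-\hat K^2$ singular fibers, of which $\chi(X^c)-\chi(L)>0$ are real. These numbers are the same for $\hat Y$. So Lemma \ref{unique} gives an equivalence $f:(\hat X,\Sigma)\to(\hat Y,\Sigma)$.

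In case (1), $b_2(\hat X)=2$. In the one-point blow-up of $\C P^2$, the only class of square $-4$ with $K$-degree $2$ is $-2E_1$, which has negative area. So $\hat X=\C P^1\times\C P^1$ and, up to numbering, $\Sigma=F_2-2F_1$ ({\it cf.} \cite{BLW}). By Lemma \ref{exist}(1), the real class $F=F_1$ gives a ruling without singular fibers, with $\Sigma$ as a section.

The complement of $\Sigma$ is a bundle of complex affine lines, so it has a real section, by averaging. A Riemann sphere with two marked points is canonically the compactified tangent line at the first point. Thus $\hat X$ is identified with the fiberwise compactification of $N$, and so is $\hat Y$. We obtain an equivalence $f$ that induces the identity on $\Sigma$ and on $N$.

{\it Step 3: the germ of $f$ along $\Sigma$.} We claim that $f$ can be chosen so that its germ in $U$ is isotopic to the identity, through real germs preserving $\Sigma$. In case (1) this already holds.

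In general, $f|_\Sigma$ is real isotopic to the identity, because it preserves orientation and $\operatorname{Diff}(\R P^2)$ is connected \cite{EE}. By uniqueness of tubular neighborhoods, the germ is then isotopic to multiplication on $N$ by a function $e^{i\theta}$, where $\theta:\Sigma\to\R$. Reality means that $\theta+\theta\circ c$ is a constant $2\pi j$. So $\theta$ deforms linearly to $\pi j$, and the germ is isotopic to $\pm1$.

Suppose that the sign is $-1$. In case (4), multiplication by $-1$ is the geodesic flow for time $\pi$, which is induced by the antipodal map of $L$. We correct the sign by composing the chart of $L$ in $Y$ with this map.

In case (5), it suffices to compose $f$ with a self-equivalence of $(\hat Y,\Sigma)$ whose germ is isotopic to $-1$. By Lemma \ref{unique}, we may look for it on any marked ruling with eight singular fibers, all real. Take the conic bundle
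$$x^2+\zeta\eta\,y^2+2(\zeta^4+\eta^4)\,yz+\zeta^3\eta^3z^2=0,\qquad\Sigma=\{z=0\},$$
over $\C P^1\ni(\zeta:\eta)$. Here the fiber coordinates $x,y,z$ have weights $3,2,0$ under scaling of $(\zeta,\eta)$, and $c(\zeta,\eta;x,y,z)=(\bar\eta,\bar\zeta;\bar x,\bar y,\bar z)$. The discriminant $\zeta^8+\zeta^4\eta^4+\eta^8$ has eight simple roots, all on the fixed circle $|\zeta|=|\eta|$. The curve $\Sigma$ has no fixed point and is branched over $\zeta\eta=0$. So this is a marked ruling of the required kind. It has the real automorphism
$$g(\zeta,\eta;x,y,z)=(e^{\pi i/4}\zeta,\,e^{-\pi i/4}\eta;\,x,-y,z).$$

At the point of $\Sigma$ over $\zeta=0$, the model \eqref{T} identifies both $N$ and $(T\Sigma)^{\otimes2}$ with the tangent line of the base. On that line $g$ acts by $i$. The holomorphic line bundle $N\otimes(T\Sigma)^{\otimes2}$ has degree $0$, so it has a real holomorphic trivialization, and $g$ multiplies this trivialization by $i^2=-1$. Thus $g$ acts on $N\cong(T^*\Sigma)^{\otimes2}$ as $-1$ times the map induced by $g|_\Sigma$. Since $g|_\Sigma$ lies in the connected group $SO(3)$ of real automorphisms of $\Sigma$, the germ of $g$ is isotopic to $-1$. The claim follows.

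{\it Step 4: undoing the cut.} By Step 3, a real isotopy preserving $\Sigma$ makes $f$ the identity near $\Sigma$. Follow the path of Lemma \ref{thurston} and then this isotopy. We get real symplectic forms $\omega_t$ from $\hat\omega$ to $f^*\hat\omega_Y$. They are positive on $\Sigma$, their classes lie in the span of $\hat K$ and $\Sigma$, and $\omega_1=\omega_0$ near $\Sigma$. Rescale them so that the area of $\Sigma$ is constant.

For each $t$, apply the usual proof of the symplectic neighborhood theorem to the pair $\omega_0,\omega_t$, with one fixed invariant metric. It has three stages. The first is Moser's isotopy on $\Sigma$. The second is the linear map that matches the symplectic normal bundles and acts on $T\hat X/T\Sigma$ by a positive scalar. The third is Moser's isotopy near $\Sigma$. Each stage is real, depends smoothly on $t$, and is trivial when the two forms agree near $\Sigma$. By isotopy extension we get a real isotopy $\phi_t$ of $(\hat X,\Sigma)$, with $\phi_0=\mathrm{id}$, such that $\phi_t^*\omega_t=\hat\omega$ and $\phi_1=\mathrm{id}$ near $\Sigma$.

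Now glue $\{|\xi|\le\epsilon\}$ back in. The map $f\phi_1$ extends by the identity to a real diffeomorphism $\psi:X\to Y$. The forms $\phi_t^*\omega_t$ extend by $\omega$ to a path of real symplectic forms from $\omega$ to $\psi^*\omega_Y$. Their classes restrict to multiples of $K$ on $\hat X\setminus\Sigma\subset X$. The kernel of this restriction is the image of $H_2(L;\R)$, which contains no non-zero real class because $c$ fixes $L$. So the classes are multiples of $K$ on $X$. Rescale them to $-K$ and apply Moser's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{cases} and Propositions \ref{ruled}--\ref{monotone} prove the first statement. For the second, use induction on $b_2$. If $X$ is not $c$-minimal, it is the blow-up of a real rational manifold $X_1$ in a real ball or in two conjugate balls. By induction, $X_1$ deforms to a K\"ahler triple.

Shrinking the balls, or moving them equivariantly, only deforms the blow-up. By Darboux's theorem with a parameter, small balls can be carried along the deformation of $X_1$. So we may assume that $X_1$ is K\"ahler. By cutting off the terms of order at least $3$ in invariant local potentials, we may also assume that its metric is flat near the centers.

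Rescaling deforms a small ball embedding to a linear one in the flat chart. The group $Sp(4,\R)$ retracts to $U(2)$, and its subgroup $GL_2(\R)$ of real maps retracts to $O(2)$. So we may take the embeddings holomorphic and isometric. For such balls, the symplectic blow-up form is a real K\"ahler form on the complex blow-up \cite[\S5]{MP}, \cite{R}.
\end{proof}

\end{document}
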